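# Optimal Oracles for Quantified Differential Dynamic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer axiomatized quantified differential dynamic logic (QdL) relative to FOQD, the first-order logic of quantified differential equations, assuming that programs act on finitely many existing objects. We show that this oracle is as hard as full second-order logic, and we replace it by strictly weaker ones. A single effective calculus is complete

1. relative to modality-free first-order logic with real arithmetic, for a class that properly contains the formulas covered by Platzer's theorem;
2. relative to one fixed linear ordinary differential equation, if object sorts are countable and function symbols take only object arguments;
3. relative to FOQD, for the whole logic.

We prove matching lower bounds.

## 1. Known results and contribution

QdL is a dynamic logic for distributed hybrid systems. The best completeness theorem for it that I know is Platzer's [1, §8]: valid formulas are derivable from valid FOQD formulas. It rests on the standing assumptions of [1, §§3.2, 5], namely that quantified updates are injective (or update a single variable) and affect only the finitely many existing objects. Hou [2] axiomatized a temporal extension relative to QdL itself.

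More is known in fixed finite dimension. Differential dynamic logic is complete relative to FOD, the first-order logic of ordinary differential equations [3], and relative to its discrete fragment [4]. Relative completeness has been extended to games [5, 6] and communicating programs [7]. Some fragments are absolutely complete [8, 9]. These results do not cover quantified dynamics.

Let FO be the modality-free fragment of QdL. Our results are summarized below and stated precisely in Section 3.

| Formulas | Oracle in [1] | Oracle here |
|---|---|---|
| Those satisfying the assumptions of [1] | FOQD | FO |
| Regularly valid formulas, including all valid $F\to[\alpha]G$ with $F,G$ first-order | not covered in general | FO |
| Flat formulas over countable object sorts, arbitrary dynamics | not covered in general | FOD with one linear ODE |
| All formulas | not covered in general | FOQD |

The Turing degrees of the oracles satisfy $\mathrm{FOD}<\mathrm{FO}<\mathrm{FOQD}$.

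The first row is completeness relative to the data logic, in the tradition of Cook [10]. It is asserted in [1, §8] that this is impossible because the data logic is semidecidable. That premise fails once uninterpreted functions are combined with the standard reals, as is known from [11, 12].

Our calculus keeps the rules of [1] for compound programs. It treats atomic programs by one new schema and adds standard axioms for quantification over functions. Some addition is needed, as it was in [4], because the rules of [1] for differential equations require explicit solutions.

**Borrowed ideas.** Rendering programs as formulas goes back to Cook and Harel [10, 13], and second-order renderings appear in Leivant [14]. The lower bound uses Hintikka's reduction of second-order logic [15] and the classical non-uniqueness caused by $e^{-1/t}$. The main new step is the derivable elimination of existential function quantifiers in Section 5.

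## 2. The logic and the calculus

### Syntax and semantics

There are finitely many object sorts, interpreted by infinite sets, and the sort $\mathbb R$, interpreted by the real field. A state interprets all function symbols. Variables are nullary symbols. *Valid* means true in all states, for all choices of the object sets.

Terms may contain conditionals with first-order conditions. Inside formulas these are abbreviations. The atomic programs are

$$\forall i\,\big(f_1(s_1):=\theta_1,\dots,f_m(s_m):=\theta_m\big),\qquad 
\forall i\,\big(f_1(s_1)'=\theta_1,\dots,f_m(s_m)'=\theta_m\ \&\ \chi\big).$$

Here $i$ is a possibly empty tuple of variables, with vacuous ones omitted. The $f_j$ are distinct, the $s_j$ are tuples of terms, and $\chi$ is first-order. In a differential equation, the *evolving* symbols $f_j$ are real-valued and occur in no $s_k$.

Programs are built from atomic programs and first-order tests $?\chi$ by choice $\cup$, composition $;$ and iteration $*$. QdL adds $[\alpha]$ and $\langle\alpha\rangle=\neg[\alpha]\neg$ to first-order logic. In FOQD, all programs are differential equations. FOD is the fragment of FOQD with only real variables and polynomial ordinary differential equations. We also write FO, FOD and FOQD for the sets of valid formulas of these fragments.

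We now spell out the semantics of an atomic program $a$ from [1, §4]. Let $f$ be a tuple of symbols including $f_1,\dots,f_m$, and let $h$ be a fresh copy of $f$. An argument tuple, or *position*, $o$ of $f_j$ is *addressed* if $\exists i\ s_j(i)=o$. A witness tuple $W$ contains *selectors* $w_j$, which choose a value of $i$ for each position. The formula $T_a(f,h,W)$ says:

- If $o$ is addressed, then $s_j(w_j(o))=o$. At unaddressed positions, and on symbols other than $f_1,\dots,f_m$, the tuple $h$ agrees with $f$.
- For an assignment, $h_j(o)=\theta_j(w_j(o))$ at each addressed $o$.
- For a differential equation, $W$ also contains a duration $r\ge0$ and functions $Y_j(t,o)$. Each $Y_j(\cdot,o)$ is continuous on $[0,r]$, starts at $f_j(o)$ and ends at $h_j(o)$. It is constant on $[0,r]$ if $o$ is unaddressed. Otherwise, at every $t\in[0,r]$, it has derivative $\theta_j(w_j(o))$ and $\chi(w_j(o))$ holds, both with each $f_k$ read as $Y_k(t,\cdot)$.

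Written with $\varepsilon$ and $\delta$, the formula $T_a$ is **first-order**, and it uses $Y$ only at times in $[0,r]$. The transitions of $a$ are given by $\exists W\,T_a$. Compound programs have their usual relational semantics.

### The calculus

Derivations may contain quantifiers $\forall g$ over function symbols. These add no expressive power, since $\forall g\,\psi$ means $[\forall o,u\ g(o):=u]\psi$. A formula without modalities, but possibly with function quantifiers, is *static*.

We write $f=h$ for pointwise equality, and $G[x]$ for the function $o\mapsto G(x,o)$. Both notations apply componentwise to tuples. Substitutions avoid capture.

The calculus has four parts.

**(P)** Propositional tautologies and modus ponens. From $\varphi\to\psi$ infer $\forall g\,\varphi\to\forall g\,\psi$, and infer $[\alpha]\varphi\to[\alpha]\psi$.

**(D)** The dynamic logic rules of [1]:

- $[?\chi]\psi\leftrightarrow(\chi\to\psi)$;
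- $[\alpha\cup\beta]\psi\leftrightarrow[\alpha]\psi\wedge[\beta]\psi$;
- $[\alpha;\beta]\psi\leftrightarrow[\alpha][\beta]\psi$;
- (ind) from $I\to[\alpha]I$ infer $I\to[\alpha^*]I$;
- (con) from $v>0\wedge V(v)\to\langle\alpha\rangle V(v-1)$ infer $\exists v\,V(v)\to\langle\alpha^*\rangle\exists v{\le}0\,V(v)$, where $v$ is not in $\alpha$.

**(At)** For atomic $a$, static $\psi$, and fresh $h,W$:
$$[a]\psi(f)\leftrightarrow\forall h\,\big(\exists W\,T_a(f,h,W)\to\psi(h)\big).$$

**(S)** For static formulas, the usual axioms and rules for equality and quantifiers, the axioms of real closed fields, and:

- (Sup) A nonempty bounded set $\{x:P(x)=1\}$ has a supremum.
- (Choice) $\forall x\,\exists g\,\psi(x,g)\to\exists G\,\forall x\,\psi(x,G[x])$. Here $x$ is a tuple of variables and $g$ is a tuple of possibly nullary symbols.
- (List) For each sort $S$, the formula $\exists\lambda\,L_S(\lambda)$, where $\lambda:S\times\mathbb R\to S$ and
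$$L_S(\lambda)\equiv\forall x,z\,\exists\bar z\,\big(\lambda(\bar z,0)=x\wedge\forall k{\ge}0\ \lambda(\bar z,k+1)=\lambda(z,k)\big).$$

We write $X\vdash\varphi$ for derivability with the formulas in $X$ as extra axioms.

The calculus is effective and sound. Schema (At) restates the semantics. For (List), identify the infinite set $S$ with the equinumerous set of sequences in $S$ that are eventually equal to a fixed element. For $k\ge0$, let $\lambda(z,k)$ be entry $\lfloor k\rfloor$ of $z$. The remaining cases are standard.

By (P), provably equivalent subformulas are interchangeable. Choice gives *comprehension*: every set or total function defined by a static formula can be named by a symbol.

## 3. Results

If $\theta_j$ has the form "if $\gamma$ then $\eta$ else $0$" with no evolving symbol in $\gamma$, call $\gamma$ its *mask*. Otherwise its mask is *true*. A position of $f_j$ is *active* if it is addressed by a value of $i$ that satisfies the mask.

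A differential equation is *polynomial* if each $\theta_j$ is a polynomial in terms $f_k(u)$, where the arguments $u$ and the coefficients contain no evolving symbols.

**Definition.** An atomic step is *regular* if, for each $j$, either $f_j$ is nullary or $i\mapsto s_j(i)$ is injective in the initial state. For a differential equation we also require one of the following:

- **(F)** Only finitely many positions are active.
- **(A)** The equation is polynomial, and each $Y_j(\cdot,o)$ is real analytic on $[0,r]$.

A QdL formula is *regularly valid* if its negation normal form is valid when diamonds must be witnessed by runs of regular steps. Boxes still range over all runs.

**Theorem 1.** *If $\varphi$ is regularly valid, then $\mathrm{FO}\vdash\varphi$.*

In [1], an object $i$ exists if $E(i)=1$, where $E$ is a discretely updated flag, and only states with finitely many existing objects are admitted. These states are defined by the formula $\mathit{Fin}$, the conjunction over object sorts of
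$$\langle((\forall j\ n:=j);\,E(n):=0)^*\rangle\,\forall i\ E(i)\ne1.$$
The programs of [1] satisfy the injectivity condition above. Each of their components either addresses a single position or acts only for existing $i$.

**Corollary.**

1. *A formula $\varphi$ satisfying the assumptions of [1] is valid in the sense of [1] if and only if $\mathrm{FO}\vdash\mathit{Fin}\to\varphi$.*
2. *Every valid formula whose negation normal form has no diamonds is derivable from FO, whatever its programs.*

*Proof.* For (1), all runs from states satisfying $\mathit{Fin}$ preserve $\mathit{Fin}$ and are regular. In the negation normal form of $\mathit{Fin}\to\varphi$, the diamonds of $\mathit{Fin}$ become boxes. So this formula is regularly valid whenever it is valid. Now apply Theorem 1 and soundness. Part (2) is immediate. ∎

Theorem 1 also allows arbitrary nesting of modalities when infinitely many objects move at once. For example, (A) holds automatically for polynomial systems that decouple into finite-dimensional ones, such as $\forall i\,(x(i)'=v(i),\,v(i)'=a(i))$.

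For the second theorem, let $\mathcal R=(\mathbb R,+,\cdot,<,\mathbb N)$. As in [1, 3], the formula
$$\Pi(u)\equiv\exists s,c,\tau\,\big(s=0\wedge c=1\wedge\tau=0\wedge\langle s'=c,\,c'=-s,\,\tau'=1\rangle(s=0\wedge\tau=u)\big)$$
defines $\pi\mathbb N$. Let $N_{\rm ode}(x)$ say that $\Pi(xq)$ holds for the least $q>0$ satisfying $\Pi(q)$. Let $\mathrm{FOD}_1\subseteq\mathrm{FOD}$ consist of the true sentences of $\mathcal R$, with $\mathbb N$ written as $N_{\rm ode}$. Only one differential equation system occurs in this oracle.

A formula is *flat* if none of its uninterpreted function symbols takes a real argument. Let $\mathit{Count}$ be the conjunction over object sorts $C$ of
$$\exists e_C\,\forall i{:}C\ \exists!n\,\big(N_{\rm ode}(n)\wedge e_C(n)=i\big).$$

**Theorem 2.** *A flat QdL formula $\varphi$ is valid over countably infinite object sorts if and only if $\mathrm{FOD}_1\vdash\mathit{Count}\to\varphi$.*

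**Theorem 3.** *Every valid QdL formula is derivable from FOQD.*

An effective calculus with oracle $X$ derives a set that is computably enumerable (c.e.) in $X$. The following bounds therefore apply to all effective calculi.

**Theorem 4.**

(a) *FO is not c.e. in FOD. This holds already for its formulas without object sorts, and also for its flat formulas. So neither flatness nor countability can be dropped from Theorem 2.*

(b) *Full second-order validity is many-one reducible to validity of flat formulas*
$$F\to\langle\forall i{:}C\ x(i)'=x(p(i))\rangle G$$
*with $F,G$ first-order. The valid formulas of this form are not c.e. in FO. So regularity cannot be dropped from Theorem 1.*

(c) *Validity in the setting of [1], flat validity over countable sorts, and unrestricted validity are many-one equivalent to FO, FOD and FOQD, respectively. Moreover, $\mathrm{FOD}<_T\mathrm{FO}<_T\mathrm{FOQD}$.*

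## 4. Eliminating modalities

Let $N(x)$ be a static formula that defines $\mathbb N$ and has no other free symbol. Suppose that $0\in N$ is derivable, as are the following statements for $k,n\in N$:
$$n\ge0,\qquad n+1\in N,\qquad n\neq0\to n-1\in N,\qquad k<n\to k+1\le n.\tag{1}$$

One such formula is Dedekind's $N_0(x)$, which says that $x$ lies in every set that contains $0$ and is closed under successor. Comprehension gives induction over $N_0$ for all static formulas, and induction gives (1). No oracle is needed for this.

For a tuple $f$ containing all symbols changed by $\alpha$, define the static formula $R_\alpha(f,h)$ by

$$\begin{aligned}
R_a&\equiv\exists W\,T_a(f,h,W), & R_{?\chi}&\equiv\chi(f)\wedge h=f,\\
R_{\alpha\cup\beta}&\equiv R_\alpha\vee R_\beta, & R_{\alpha;\beta}&\equiv\exists g\,(R_\alpha(f,g)\wedge R_\beta(g,h)),
\end{aligned}$$

and $R_{\alpha^*}\equiv\exists n\,R^n_\alpha$, where $n$ is a variable and
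$$R^n_\alpha(f,h)\equiv\exists H\,\big(n\in N\wedge H[0]=f\wedge H[n]=h\wedge\forall k{\in}N\,(k<n\to R_\alpha(H[k],H[k+1]))\big).$$

Comprehension lets us shift $H$, or extend it by one entry at either end. With (1), this derives, for $n\in N$,
$$R^0_\alpha(f,h)\leftrightarrow f=h,\tag{2}$$
$$R^{n+1}_\alpha(f,h)\leftrightarrow\exists g\,(R_\alpha(f,g)\wedge R^n_\alpha(g,h)),\tag{3}$$
$$R^{n+1}_\alpha(f,h)\leftrightarrow\exists g\,(R^n_\alpha(f,g)\wedge R_\alpha(g,h)).\tag{4}$$

**Lemma 5.** *For static $\psi$, the equivalence $[\alpha]\psi(f)\leftrightarrow\forall h\,(R_\alpha(f,h)\to\psi(h))$ is derivable.*

*Proof.* Use induction on $\alpha$. All cases except iteration follow directly from (At), (D) and (P). For $\alpha^*$, let $I(f)$ be the right-hand side.

By (2) we derive $I\to\psi$. By (3) we derive $I(f)\to\forall g\,(R_\alpha(f,g)\to I(g))$. The induction hypothesis turns this into $I\to[\alpha]I$. Rule (ind) and monotonicity give $I\to[\alpha^*]\psi$.

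Conversely, put $V(n)\equiv\exists h\,(R^n_\alpha(f,h)\wedge\neg\psi(h))$, with $n$ fresh. By (1), (3) and the induction hypothesis, we derive
$$n>0\wedge V(n)\to\langle\alpha\rangle V(n-1).$$
By (1) and (2), $\exists n{\le}0\,V(n)$ implies $\neg\psi$. Rule (con) and monotonicity give $\neg I\to\langle\alpha^*\rangle\neg\psi$. ∎

Applying the lemma from the inside out turns every formula $\varphi$ into a provably equivalent static formula $\varphi^\#$.

*Proof of Theorem 3.* Form $\varphi^\#$ using $N_0$. By comprehension, each quantifier over a non-nullary object-valued function can be replaced by one over the characteristic function of its graph.

For real-valued $g$, let $d$ be the equation $\forall o,u\ g(o)'=u$. Equations of this form also occur in the oracle formulas of [1, §8.2]. The first-order formula $T_d(g,h,W)$ is valid under the substitution
$$w(o)=(o,\,h(o)-g(o)),\qquad r=1,\qquad Y(t,o)=g(o)+t\,(h(o)-g(o)).$$
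So (At) and the oracle give $[d]\psi\leftrightarrow\forall g\,\psi$ for static $\psi$, and hence for every $\psi$ by Lemma 5.

Replacing all remaining non-nullary function quantifiers in this way makes $\varphi$ provably equivalent to an FOQD formula. If $\varphi$ is valid, that formula belongs to the oracle. ∎

## 5. Proof of Theorem 1

A first-order oracle can handle leading universal function quantifiers, since it can treat their symbols as free. The difficulty lies in the existential function quantifiers produced by diamonds. We show, inside the calculus, that the states reachable by regular runs can be indexed by a fixed tuple of first-order variables.

Take $N=N_0$. Choose fresh symbols $\nu$ and $\lambda_S$, and let $K$ be the first-order formula
$$\forall x\,\big(\nu(x)=1\leftrightarrow x=0\vee(x\ge1\wedge\nu(x-1)=1)\big)\ \wedge\ \bigwedge_S L_S(\lambda_S).$$
In every state satisfying $K$, the formula $\nu(x)=1$ defines $\mathbb N$. Put
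$$K^+\equiv K\wedge\forall x\,(\nu(x)=1\leftrightarrow N_0(x)).$$
Comprehension, (1) and (List) give
$$\vdash\exists\nu,\lambda\ K^+.\tag{5}$$

For static $\psi$, write $\vdash_K\psi$ if $\mathrm{FO}\vdash K^+\to\psi$, and write $\models_K\psi$ if $K\to\psi$ is valid. Until the last step, $\nu$ and $\lambda$ stay free, and "$n\in N$" is read as the first-order formula $\nu(n)=1$.

### 5.1 Regular steps have first-order parameters

**Lemma 6.** *From an atomic program $a$ one can compute first-order definitions of total functions $\Delta^b,W^b$, in the symbols $f,\nu,\lambda$, the symbols of $a$, and a finite tuple $b$ of variables, with the following property. In a state satisfying $K$, if a regular step of $a$ leads from $f$ to $h$, then for some $b$ we have $h=\Delta^b$ and $T_a(f,\Delta^b,W^b)$.*

*Proof.* The assertion is semantic. In a state satisfying $K$, first-order formulas can quantify over natural numbers. By the usual codings in $\mathcal R$, they can therefore quantify over real sequences and over continuous functions on compact intervals. They can also quantify over finite lists from any sort, because iterating $L_S$ shows that every such list has the form $\lambda_S(z,0),\dots,\lambda_S(z,n-1)$.

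We describe the witnesses in these terms. Wherever a description does not determine a unique value, we use a default value included in $b$. This makes the functions total.

If $f_j$ is nullary, include the value of its selector in $b$. Otherwise, at each addressed position, $w_j(o)$ is the unique $i$ with $s_j(i)=o$. For an assignment, the selectors determine $h$.

For a differential equation, include in $b$ the duration $r$ and a flag choosing (F) or (A). It suffices to define $Y$ on $[0,r]$. We may assume $r>0$, since $Y_j(0,o)=f_j(o)$.

*Case (F).* Include in $b$ the lists of active positions and a real coding their finitely many continuous trajectories. All other coordinates are constant.

*Case (A).* Let $c_{j,o,k}$ be the $k$-th Taylor coefficient of $Y_j(\cdot,o)$ at $0$. Then $c_{j,o,0}=f_j(o)$, and the higher coefficients vanish at unaddressed positions. At an addressed position, $(k+1)c_{j,o,k+1}$ is the coefficient of $t^k$ obtained by substituting the Taylor series into the polynomial $\theta_j(w_j(o))$. This is an $\mathcal R$-definable calculation from the polynomial's coefficients and finitely many $c_{j',o',k'}$ with $k'\le k$.

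Call a finite table of entries $(j,o,k,y)$ *justified* if every entry follows by this recursion from entries of lower order in the table. By induction on $k$, all entries of a justified table are correct, and every correct entry occurs in some justified table. A table is given by a fixed number of finite lists. Hence $c_{j,o,k}=y$ is first-order definable.

By the identity theorem, $Y_j(\cdot,o)$ is the unique analytic function on $[0,r]$ with these coefficients. This description is first-order. It quantifies over a code of a continuous function and says that near each point the function is the sum of a power series, with coefficients $c_{j,o,k}$ at the point $0$. ∎

Define
$$Q_a(f,h)\equiv\exists b\,\big(h=\Delta^b\wedge T_a(f,\Delta^b,W^b)\big).$$
Extend this to $Q_\alpha$ and $Q^n_\alpha$ by the clauses used for $R$. The equivalences (2)–(4) are derivable for $Q$ as well.

In states satisfying $K$, Lemma 6 shows that $Q_\alpha$ includes all regular runs. Comprehension gives $\vdash_K Q_a\to R_a$. All the clauses are monotone, so
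$$\vdash_K Q_\alpha\to R_\alpha.\tag{6}$$

### 5.2 The reachable states are provably indexed

Let $z$ be a tuple with one variable of each sort, ranging over the product $Z$ of all sorts. Two applications of $L_S$ prove that $x\mapsto(\lambda_S(x,0),\lambda_S(x,1))$ maps $S$ onto $S^2$. So $Z$ provably maps onto any fixed finite product of sorts.

For static $U$, let "$\{h:U(h)\}$ is *small*" abbreviate the static formula
$$\exists G\,\forall h\,\big(U(h)\to\exists z\ h=G[z]\big).$$

**Lemma 7.** $\vdash_K\forall f\,\big(\{h:Q_\alpha(f,h)\}\text{ is small}\big)$.

*Proof.* We reason in the calculus. Singletons are small, and subclasses of small classes are small. We need two further facts.

(i) *If $x$ is a tuple of variables and $\{h:U(x,h)\}$ is small for every $x$, then $\{h:\exists x\,U(x,h)\}$ is small.* Choice gives a covering family $G[x][z]$. Reindex it through a surjection from $Z$ onto the range of $(x,z)$. Binary unions are a special case.

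(ii) *If $\{g:U(g)\}$ is small and $\{h:V(g,h)\}$ is small for every $g$, then $\{h:\exists g\,(U(g)\wedge V(g,h))\}$ is small.* Take a family $G$ covering $U$, and apply (i) to $V(G[z],h)$.

Now use induction on $\alpha$. A test has at most one successor. Atomic programs and choices follow from (i), and compositions from (ii).

For $\alpha^*$, prove by formal induction on $n\in N$ that $\{h:Q^n_\alpha(f,h)\}$ is small. The base case is (2), and the step follows from (4) and (ii). Then take the union over $n$ by (i). ∎

### 5.3 Existential certificates

Let $\Sigma$ be the class of static formulas $\psi$ for which there are a first-order formula $F$ and a tuple $g$ such that
$$\vdash_K\psi\to\exists g\,F\qquad\text{and}\qquad\models_K(\exists g\,F)\to\psi.$$

This class contains the first-order formulas. It is closed under $\wedge$, $\vee$ and existential quantification, by renaming and moving quantifiers. It is closed under first-order universal quantification, by Choice. The definition also gives:

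$$\text{if }\ \vdash_K\psi\to\psi',\quad\models_K\psi'\to\psi\quad\text{and}\quad\psi'\in\Sigma,\ \text{ then }\psi\in\Sigma.\tag{7}$$

In particular, $\Sigma$ is closed under renaming and under substitution of $G[z]$ for $h$, because $\psi(G[z])$ is provably equivalent to $\exists h\,(h=G[z]\wedge\psi(h))$. By induction on $\alpha$, these closure properties give $R_\alpha\in\Sigma$.

**Lemma 8.** *If $\psi(h)\in\Sigma$, then $B\equiv\forall h\,(Q_\alpha(f,h)\to\psi(h))$ is in $\Sigma$.*

*Proof.* Use induction on $\alpha$, simultaneously for all $\psi$.

For atomic $a$, the formula $B$ is provably equivalent to
$$\forall b\,\big(\neg T_a(f,\Delta^b,W^b)\vee\exists h\,(h=\Delta^b\wedge\psi(h))\big),$$
which is in $\Sigma$. For a test, $B$ is equivalent to $\neg\chi(f)\vee\psi(f)$. For a choice, it is a conjunction of two instances of the induction hypothesis. For a composition, apply the hypothesis twice in succession.

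For $\alpha^*$, take fresh $G,P$ and put
$$M(h)\equiv\exists\bar z\,\big(P(\bar z)=1\wedge h=G[\bar z]\big).$$
This formula is first-order. Let $B'$ be
$$\exists G,P\,\Big(M(f)\wedge\forall z\,\big(P(z)=1\to\psi(G[z])\wedge\forall h\,(Q_\alpha(G[z],h)\to M(h))\big)\Big).$$
The induction hypothesis, applied to $M$, shows that $B'\in\Sigma$.

The formula $B'$ says that $M$ contains $f$, is closed under $Q_\alpha$, and is contained in $\psi$. Hence $\models_K B'\to B$.

For the other direction, reason in the calculus and assume $B$. By Lemma 7, take $G$ covering $\{h:Q_{\alpha^*}(f,h)\}$. By comprehension, take $P$ with
$$P(z)=1\leftrightarrow Q_{\alpha^*}(f,G[z]).$$
Then $M(h)\leftrightarrow Q_{\alpha^*}(f,h)$ for all $h$. So $M$ contains $f$ by (2), is closed under $Q_\alpha$ by (4), and is contained in $\psi$ by $B$. Thus $\vdash_K B\to B'$, and (7) applies. ∎

### 5.4 Completing the proof

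Let $\varphi$ be regularly valid and in negation normal form. Define $\varphi^\circ$ by leaving the first-order structure of $\varphi$ unchanged and setting
$$([\alpha]\psi)^\circ\equiv\forall h\,(R_\alpha(f,h)\to\psi^\circ(h)),\qquad
(\langle\alpha\rangle\psi)^\circ\equiv\exists h\,(Q_\alpha(f,h)\wedge\psi^\circ(h)).$$
Since $Q_\alpha$ includes all regular runs, $\models_K\varphi^\circ$. By (6) and monotonicity, $\vdash_K\varphi^\circ\to\varphi^\#$.

Induction on $\varphi$ shows that $\neg\varphi^\circ\in\Sigma$. For boxes, use $R_\alpha\in\Sigma$. For diamonds, use Lemma 8. So there is a first-order $F$ with
$$\vdash_K\neg\varphi^\circ\to\exists g\,F,\qquad\models_K(\exists g\,F)\to\neg\varphi^\circ.$$

The second statement shows that the first-order formula $K\to\neg F$ is valid, so it belongs to the oracle. Generalizing over $g$ and using the first statement gives $\vdash_K\varphi^\circ$, and hence $\vdash_K\varphi^\#$.

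The formula $\varphi^\#$, written with $N_0$, contains neither $\nu$ nor $\lambda$. So (5) discharges $K^+$. Lemma 5 now gives $\mathrm{FO}\vdash\varphi$. ∎

## 6. Proof of Theorem 2

Soundness gives one direction. For the other, let $N$ be the static equivalent of $N_{\rm ode}$ supplied by (At). Every true sentence of $\mathcal R$, written with $N$, is then derivable from $\mathrm{FOD}_1$. In particular (1) is derivable, so Lemma 5 applies with this $N$.

The oracle does not mention function symbols. We must therefore prove in the calculus that functions have real codes. Write $\langle\cdot,\cdot\rangle$ for Cantor pairing.

**Lemma 9.** *There is an $\mathcal R$-definable total function $(c,n)\mapsto(c)_n$ such that, for $g:\mathbb R\to\mathbb R$,*
$$\mathrm{FOD}_1\vdash\forall g\,\exists c\,\forall n{\in}N\ g(n)=(c)_n.$$

*Proof.* Let $D=\{\sum_{k\in A}4^{-k}:A\subseteq\mathbb N\}$. For $c\in D$, let $A_c$ be the corresponding set. Both $D$ and the relation $n\in A_c$ are $\mathcal R$-definable. The oracle supplies these facts:

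- $D$ is closed and bounded, $0\in D$, and $A_0$ is empty.
- If $c,u\in D$ and $|c-u|<4^{-n}/2$, then $n\in A_c\leftrightarrow n\in A_u$. (A first difference at $m\le n$ forces a distance of at least $\frac23 4^{-m}$.)
- If $c\in D$ and $n\notin A_c$, then $c+4^{-n}$ lies in $D$ and represents $A_c\cup\{n\}$.

Reason in the calculus. Given $X\subseteq N$, comprehension and (Sup) provide the supremum $u$ of $J=\{c\in D:A_c\subseteq X\}$. Since $D$ is closed, $u\in D$.

Fix $n\in N$ and choose $c\in J$ with $u-c<4^{-n}/2$. If $n\in A_u$, then $n\in A_c\subseteq X$. If $n\in X\setminus A_u$, then $n\notin A_c$, so $c+4^{-n}$ lies in $J$ and exceeds $u$, which is impossible. Hence $A_u=X$.

Let $(q_j)$ be a definable enumeration of the rationals. Define $(c)_n$ as the unique $y$ such that $c\in D$ and
$$\forall j{\in}N\ \big(\langle n,j\rangle\in A_c\leftrightarrow q_j<y\big),$$
and as $0$ if there is no such $y$. Given $g$, apply the preceding argument to $X=\{\langle n,j\rangle:q_j<g(n)\}$. ∎

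Let $\varphi$ be flat, and let $\Phi$ be the universal closure of $\varphi^\#$. Reason under the hypothesis $\mathit{Count}$, and fix the bijections $e_C:N\to C$.

For a tuple $o$ of objects, let $\#o\in N$ be the Cantor code of the tuple of their indices, with code $0$ for the empty tuple. Define $\mathrm{dec}_{\mathbb R}(y)=y$. For an object sort $C$, let $\mathrm{dec}_C(y)$ be $e_C(y)$ if $y\in N$, and $e_C(0)$ otherwise.

By flatness and the definition of $R_\alpha$, the symbols quantified in $\Phi$, other than real variables, are of three kinds. For each kind we define a family indexed by a real $c$.

**Symbols $g$ with only object arguments.** These include object variables and selectors. Put $g^c(o)=\mathrm{dec}((c)_{\#o})$. By Lemma 9 and comprehension, every $g$ equals some $g^c$.

**Histories $H(k,o)$.** These occur only with $k\in N$. Put $H^c(k,o)=\mathrm{dec}((c)_{\langle k,\#o\rangle})$ for $k\in N$, and $\mathrm{dec}(0)$ otherwise. By Lemma 9, every $H$ agrees with some $H^c$ at all arguments used.

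**Flows $Y(t,o)$.** These occur only in subformulas $\exists Y\,T_a$, where we quantify $r$ before $Y$. Such a subformula asserts continuity on $[0,r]$ and uses no other times. Let $(\rho_m)$ be a definable enumeration of the rationals in $[0,1]$. Let $Y^c(t,o)$ be the unique $y$ satisfying
$$\forall\varepsilon{>}0\,\exists\delta{>}0\,\forall m{\in}N\,\big(|r\rho_m-t|<\delta\to|(c)_{\langle m,\#o\rangle}-y|<\varepsilon\big),$$
or $0$ if there is no unique such $y$. The oracle proves that there is at most one such $y$ when $0\le t\le r$. Given a continuous $Y$, use Lemma 9 to code the values $Y(r\rho_m,o)$ by some $c$. Continuity then implies that $y=Y(t,o)$ satisfies the displayed condition. So $Y$ and $Y^c$ agree on $[0,r]$.

Conversely, each $g^c$, $H^c$ and $Y^c$ exists by comprehension. Every quantifier of the three kinds can therefore be provably replaced by a real quantifier over $c$.

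After these replacements, every object term unfolds to $e_C(n)$, where $n$ is an $\mathcal R$-definable expression with values in $N$. The maps $e_C$ then disappear: $\#$ recovers the indices, and $e_C(n)=e_C(n')$ is equivalent to $n=n'$. We obtain, computably, an $\mathcal R$-sentence $A_\varphi$ with
$$\mathrm{FOD}_1\vdash\mathit{Count}\to(\Phi\leftrightarrow A_\varphi).\tag{8}$$

If $\varphi$ is valid over countable sorts, then $A_\varphi$ is true by soundness of (8). The oracle supplies $A_\varphi$. Now (8) and Lemma 5 yield $\mathit{Count}\to\varphi$. ∎

## 7. Proof of Theorem 4

We use the fact that the complement of the Turing jump $X'$ is not c.e. in $X$.

### Part (a)

Let $\mathcal T$ be the first-order theory of $\mathcal R$. By (8) and the definition of $\mathrm{FOD}_1$, it is many-one equivalent to FOD.

Code variable assignments by reals, using $(c)_k$. Let $\mathit{Sat}$ be the conjunction of the first conjunct of $K$ with Tarski's truth clauses for $\mathcal R$. The clauses are stated for a fresh symbol $s$, reading $s(n,c)=1$ as "formula number $n$ holds under assignment $c$".

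The formula $\mathit{Sat}$ is first-order and satisfiable. By induction on formulas, $s$ describes the actual satisfaction relation in each of its models. So $\mathcal T$ is uniformly definable in these models. The complement of $\mathcal T'$ is therefore also uniformly definable, say by $B(n)$. Thus
$$n\notin\mathcal T'\iff\ \models\mathit{Sat}\to B(n).$$
These formulas use no object sort, which proves the first two assertions.

To make them flat, add an object sort $C$ and the hypothesis that a fresh symbol $x:C\to\mathbb R$ is bijective. Unnest terms, and replace each atom $g(u_1,\dots,u_k)=y$ with $g$ uninterpreted by
$$\exists i_1,\dots,i_k\,\Big(\bigwedge_l x(i_l)=u_l\wedge\hat g(i_1,\dots,i_k)=y\Big).$$
The resulting implication is flat, and it is valid exactly when the original formula is.

### Part (b)

Let SO be the set of second-order sentences true in all infinite structures. Ordinary second-order validity reduces to SO by relativization to a nonempty unary predicate.

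Let $\sigma$ be a second-order sentence. We may assume that it is relational and that all its relation symbols are quantified. On a set $A$ with an injection $\pi:A^2\to A$, relations are coded by subsets. This translates $\sigma$ into an equivalent monadic second-order sentence $\sigma_1$ about $(A,\pi)$.

Use the symbols $\ell,x:C\to\mathbb R$, $p:C\to C$, $\pi:C^2\to C$ and $m:C^2\to\mathbb R$. Put $A=\{i:\ell(i)=0\}$. Say that $c\in C$ *represents* the set $\{a\in A:m(a,c)=1\}$. Let $F_\sigma$ be the first-order conjunction of the following statements:

- $A$ has at least two elements, and $\pi$ injects $A^2$ into $A$.
- $\sigma_1$ is false in $(A,\pi)$ when its set quantifiers range over the represented sets.
- $p$ is injective.
- For all $i$, we have $\ell(i)\ge0$, $\ell(p(i))=\ell(i)+1$ and $x(i)=0$.

Let $G$ be the first-order statement that $\{a\in A:x(a)\ne0\}$ is not represented. Let $d$ be the equation $\forall i\ x(i)'=x(p(i))$.

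*Claim. In a state satisfying $F_\sigma$, the formula $\langle d\rangle G$ holds if and only if some subset of $A$ is not represented.*

The forward direction holds because $d$ changes only $x$. Conversely, let $X\subseteq A$ be unrepresented. Put $\kappa(0)=0$ and $\kappa(t)=e^{-1/t}$ for $t>0$. This function is smooth, and all its derivatives vanish at $0$.

The points $p^k(a)$, for $a\in A$ and $k\in\mathbb N$, are distinct, since $\ell$ determines $k$ and $p$ is injective. Define
$$Y(t,p^k(a))=\kappa^{(k)}(t)\qquad(a\in X,\ k\in\mathbb N),$$
and let $Y(t,i)=0$ for all other $i$.

If $i$ lies outside these chains, then so does $p(i)$, because $p$ is injective and $\ell(p(i))\ge1$. Hence $Y$ solves $d$ with initial value zero. At time $1$ we have $\{a\in A:Y(1,a)\neq0\}=X$, so $G$ holds. This proves the claim.

In a countermodel of $F_\sigma\to\langle d\rangle G$, all subsets of $A$ are therefore represented. So $\sigma$ fails on the infinite set $A$.

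Conversely, suppose that $\sigma$ fails on an infinite set $A$. Choose an injection $A^2\to A$ and take
$$C=(A\sqcup\mathcal P(A))\times\mathbb N,\qquad p(y,k)=(y,k+1),\qquad \ell(a,k)=k,\qquad \ell(X,k)=k+1.$$
Identify $A$ with $A\times\{0\}$, let $(X,0)$ represent $X$, and let $x$ be zero. This is a countermodel. Thus
$$\sigma\in\mathrm{SO}\iff\ \models F_\sigma\to\langle d\rangle G.$$

It remains to show that SO is not c.e. in FO. By the downward Löwenheim–Skolem theorem, a countermodel of a first-order formula has an elementary substructure of size continuum that contains all the reals. Its object sorts can be identified with infinite subsets of $\mathbb R$.

Quantifying over such structures and their satisfaction relations defines FO in second-order logic over the real field. The complement of $\mathrm{FO}'$ is then definable there too. Since the real field has a categorical second-order axiomatization, this complement is many-one reducible to SO. So SO is not c.e. in FO.

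### Part (c)

All the translations above are computable.

For $\varphi$ in the setting of [1], apply Section 5 to $\mathit{Fin}\to\varphi$. If $\varphi$ is valid in that setting, the resulting formula $K\to\neg F$ is valid. If $K\to\neg F$ is valid, the derivation in Section 5.4 and soundness show that $\mathit{Fin}\to\varphi$ is valid. This reduces the first problem to FO.

Equivalence (8) reduces the second problem to FOD. The proof of Theorem 3 reduces the third to FOQD. The converse reductions are inclusions, after renaming $E$ in the first case.

Finally, FOD formulas satisfy the assumptions of [1], so FOD reduces to FO. Also FO is a fragment of FOQD. Parts (a) and (b) show that both inequalities of Turing degrees are strict. ∎
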